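# Quasi-negative real bisectional curvature and ampleness: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Zheng proved that a compact Kähler manifold carrying a Hermitian metric of quasi-negative real bisectional curvature has ample canonical bundle. Earlier proofs, even for Kähler metrics, first show that the canonical bundle is big and then pass through projectivity and Mori theory. We give a short proof that directly produces a Kähler metric of negative Ricci curvature. The analytic inputs are the Aubin–Yau theorem and the Hörmander–Tian inequality.

## 1. The theorem and its history

Throughout, $M$ is a connected compact complex manifold of dimension $n\ge1$. We identify Hermitian metrics with their $(1,1)$-forms, and write $dd^c=\sqrt{-1}\,\partial\bar\partial$ and $\Delta_g=\operatorname{tr}_g dd^c$. The Chern curvature of a Hermitian metric $h$ is

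$$R_{i\bar jk\bar l}=-\partial_i\partial_{\bar j}h_{k\bar l}+h^{p\bar q}\,\partial_ih_{k\bar q}\,\partial_{\bar j}h_{p\bar l}.$$

For an $h$-unitary frame $e$ at a point and a nonzero $a\in[0,\infty)^n$, the *real bisectional curvature* is

$$B(e,a)=\frac1{|a|^2}\sum_{i,k}R(e_i,\bar e_i,e_k,\bar e_k)\,a_ia_k .$$

It is *quasi-negative* if $B\le0$ everywhere and, at some point, $B(e,a)<0$ for all $e$ and $a$.

We prove Yang and Zheng's Hermitian extension of the Wu–Yau theorem in full.

**Theorem** ([YZ, Theorems 1.7 and 1.8]). *Suppose that $M$ admits a Kähler metric. Let $h$ be any Hermitian metric on $M$, with real bisectional curvature $B$.*

*(a) If $B\le 0$, then $K_M$ is nef.*

*(b) If $B$ is quasi-negative, then $K_M$ is ample.*

### Previous proofs

When $h$ is Kähler, these hypotheses are equivalent to the same hypotheses on the holomorphic sectional curvature. That case is due to Wu–Yau [WY1, WY2], Tosatti–Yang [TY] and Diverio–Trapani [DT].

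For *strictly* negative curvature, [WY2] gives a direct analytic proof. For quasi-negative curvature, the simplest proof I know is that of [DT, WY2], which carries over to Hermitian $h$ by the Schwarz lemma of [YZ]. It has five stages.

1. A Schwarz inequality and higher-order estimates for a family of Monge–Ampère equations show that $K_M$ is nef.
2. Integrating the Schwarz inequality gives $c_1(K_M)^n>0$.
3. The bigness criterion for nef classes, quoted from Demailly–Păun [DP], shows that $K_M$ is big.
4. Moishezon's theorem shows that $M$ is projective.
5. One checks that $M$ has no rational curves. Kawamata's argument from Mori theory then shows that $K_M$ is ample.

Recent work weakens the curvature hypothesis. Tang [Ta] proves (a), and Wan [Wa] proves (b), assuming the sign condition only on the holomorphic sectional curvature of $h$. Their proofs use theorems of Ou and Cao–Höring on rational curves, and Wan's also uses a complex Hessian equation.

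Holomorphic disc methods give ampleness for compact hyperbolic Kähler manifolds [OA, LSWZ]. They also give bigness of a nef $K_M$ under a hypothesis at one point [Zh]. These approaches, like Wan's, still reach ampleness through bigness, projectivity and rational curves.

### What is new

The theorem is known, and the contribution is its proof. **We remove stages 3, 4 and 5, using no theorem beyond those that Wu and Yau already use in stages 1 and 2.** The replacement is Proposition 2 below. Its proof applies the maximum principle to a ratio of two volume forms and iterates the resulting inequality. We also dispense with the higher-order estimates of stage 1, since we never take a limit of metrics.

Lemma 1 is the Chern–Lu calculation [Lu], in the form observed in [YZ]. The family of metrics and the volume bound in §5 follow [WY1, TY, DT, WY2].

Comparison with an auxiliary Monge–Ampère equation is an idea of Chen–Cheng [CC] and Guo–Phong–Tong [GPT]. Proposition 2 is a mean value inequality of the kind that Guo–Phong–Sturm [GPS] obtained with that idea. To my knowledge, its application here and the short proof below are new. That proof needs no Sobolev inequality, no Green function estimate for the varying metrics, and no Kołodziej-type $L^\infty$ estimate.

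## 2. The two quoted results

Besides Kodaira's theorem that a positive line bundle is ample, we use two classical facts about compact Kähler manifolds. Neither involves a curvature hypothesis.

**(AY) Aubin–Yau** [Au, Y]. *Let $\theta$ be a smooth closed real $(1,1)$-form such that $\theta+dd^cv>0$ for some smooth $v$. For every $\lambda>0$ and every smooth positive volume form $\Omega$, there is a smooth $\psi$ with*

$$\theta+dd^c\psi>0,\qquad(\theta+dd^c\psi)^n=e^{\lambda\psi}\,\Omega .$$

**(HT) Hörmander–Tian** [Hö, Theorem 4.4.5], [Ti, Proposition 2.1]. *For every Kähler form $\chi$ there are $\alpha,C>0$ such that every smooth $v$ with $\chi+dd^cv\ge0$ satisfies*

$$\int_M e^{\alpha(\max v-v)}\chi^n\le C .$$

## 3. The Schwarz inequality and nefness

Assume from now on that $B\le0$. Put $\kappa(x)=-\frac1n\max_{e,a}B(e,a)$, where the maximum is taken at $x$. The function $\kappa$ is continuous and nonnegative. In case (b) it is not identically zero.

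**Lemma 1.** *Let $g$ be a Kähler metric with $\operatorname{Ric}(g)\ge-g+\mu h$ for a constant $\mu\ge0$. Then $S=\operatorname{tr}_gh$ satisfies*

$$\Delta_g\log S\ge\Big(\kappa+\frac\mu n\Big)S-1 .$$

*Proof.* At a given point, choose $g$-normal holomorphic coordinates in which $h_{k\bar l}=a_k\delta_{kl}$. Differentiating $S=g^{k\bar l}h_{k\bar l}$ twice gives

$$\Delta_gS=\sum_k\operatorname{Ric}(g)_{k\bar k}\,a_k-\sum_{i,k}R_{i\bar ik\bar k}+\sum_{i,k,l}\frac{|\partial_ih_{k\bar l}|^2}{a_l}.$$

The first sum is at least $-S+\mu|a|^2$. The frame $e_k=a_k^{-1/2}\partial_k$ is $h$-unitary, so

$$-\sum_{i,k}R_{i\bar ik\bar k}=-B(e,a)|a|^2\ge n\kappa|a|^2.$$

The last sum is at least $|\partial S|_g^2/S$, because Cauchy–Schwarz gives

$$|\partial_iS|^2=\Big|\sum_k\partial_ih_{k\bar k}\Big|^2\le S\sum_k\frac{|\partial_ih_{k\bar k}|^2}{a_k}.$$

Now use $|a|^2\ge S^2/n$ and $\Delta_g\log S=\Delta_gS/S-|\partial S|_g^2/S^2$. ∎

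Fix a Kähler form $\omega$, scaled so that $\omega\le h\le D\omega$ for some $D>1$. Set

$$\theta_t=t\omega-\operatorname{Ric}(\omega).$$

Call $t$ *admissible* if $\theta_t+dd^cv>0$ for some smooth $v$. Large numbers are admissible, and so is any number larger than an admissible one. Nefness of $K_M$ means that every $t>0$ is admissible.

For admissible $t>0$, (AY) gives a smooth function $u=u_t$ with

$$\omega_t:=\theta_t+dd^cu>0,\qquad \omega_t^n=e^u\omega^n .$$

Taking Ricci forms gives

$$\operatorname{Ric}(\omega_t)=-\omega_t+t\omega. \tag{1}$$

Write $\Delta=\Delta_{\omega_t}$ and $S=\operatorname{tr}_{\omega_t}h$. Then

$$\omega\le h\le S\,\omega_t, \tag{2}$$

and Lemma 1 with $\mu=t/D$ gives

$$\Delta\log S\ge\Big(\kappa+\frac t{nD}\Big)S-1. \tag{3}$$

**Proof of (a).** The maximum principle applied to (3) gives $S\le nD/t$. By (2),

$$\theta_s+dd^cu=\omega_t-(t-s)\omega>0\qquad\text{whenever }s>\Big(1-\frac1{nD}\Big)t .$$

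Hence the infimum $\tau$ of the positive admissible numbers satisfies $\tau\le(1-\frac1{nD})\tau$. So $\tau=0$. ∎

## 4. The volume controls the metric

By (a), $\omega_t$ exists for all $t\in(0,1]$, and we restrict to this range. The letter $C$ denotes positive constants that depend only on $(M,\omega,h)$. In particular, they do not depend on $t$ or on the exponent $p$ below.

Choose $A>0$ with $\theta_1\le A\omega$, so that $\theta_t\le A\omega$. At a maximum point of $u$ we have $\omega_t\le A\omega$. Therefore

$$e^u\le A^n\quad\text{on }M. \tag{4}$$

Apply (HT) to $\chi=A\omega$ and put $\lambda=\frac12\min(\alpha,1)$. Then

$$\int_Me^{2\lambda(\max v-v)}\omega^n\le C\qquad\text{whenever }\theta_t+dd^cv>0. \tag{5}$$

**Proposition 2.** *Let $V=\int_M\omega_t^n$. Then $\max_M S\le C\,V^{-4}$.*

*Proof.* For $p\ge\frac12$, put

$$\|S\|_p=\Big(\int_MS^p\,e^{u/2}\omega^n\Big)^{1/p}.$$

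The weight is chosen so that Cauchy–Schwarz and Stokes' theorem give a starting bound:

$$\|S\|_{1/2}\le C\int_MS\,\omega_t^n\le C\int_M\omega\wedge\omega_t^{n-1}=C\int_M\omega\wedge\theta_t^{n-1}\le C. \tag{6}$$

Fix $p\ge\frac12$. By (AY) with $\Omega=S^pe^{-\lambda u}\omega_t^n$, there is a Kähler form $\omega'=\theta_t+dd^c\psi$ such that

$$F:=\frac{(\omega')^n}{\omega_t^n}=S^pe^{\lambda(\psi-u)} .$$

By (3), $\Delta\log S\ge-1$. The arithmetic–geometric mean inequality then gives

$$\Delta\log F=p\,\Delta\log S+\lambda(\operatorname{tr}_{\omega_t}\omega'-n)\ge-p+n\lambda\,(F^{1/n}-1).$$

The maximum principle yields $F\le\big(1+\frac p{n\lambda}\big)^n\le Cp^n$. With (4), this gives

$$S^p\le Cp^ne^{-\lambda\psi}\quad\text{on }M.$$

Square this inequality and integrate against $e^{u/2}\omega^n$. Using (4), and (5) with $v=\psi$, we obtain

$$\|S\|_{2p}^p\le Cp^n\,e^{-\lambda\max\psi}. \tag{7}$$

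On the other hand, $\omega'$ and $\omega_t$ have the same volume by Stokes' theorem. Since $\lambda\le\frac12$, (4) gives

$$V=\int_M(\omega')^n=\int_MS^pe^{\lambda\psi}e^{(1-\lambda)u}\omega^n\le C\,e^{\lambda\max\psi}\,\|S\|_p^p. \tag{8}$$

Multiplying (7) and (8) eliminates $\psi$:

$$\|S\|_{2p}\le\Big(\frac{Cp^n}V\Big)^{1/p}\|S\|_p .$$

Apply this with $p=2^k$ for $k=-1,0,1,\dots$. For each fixed $t$, $\|S\|_p\to\max S$ as $p\to\infty$. Since $\sum_{k\ge-1}2^{-k}=4$ and $\sum_{k\ge-1}k2^{-k}$ converges,

$$\max_M S\le CV^{-4}\|S\|_{1/2}.$$

The proposition follows from (6). ∎

## 5. Ampleness

**Proof of (b).** We first bound $V$ from below. This is the only place where $\kappa\not\equiv0$ is used.

Let $m=\max u$, and let $\nu$ be the probability measure proportional to $\kappa\,\omega^n$. Jensen's inequality for the convex function $x\mapsto x^{-2\lambda}$, followed by (5), gives

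$$\Big(\int_Me^{u-m}\,d\nu\Big)^{-2\lambda}\le\int_Me^{2\lambda(m-u)}\,d\nu\le C .$$

Thus $\int_M\kappa\,\omega_t^n\ge C^{-1}e^m$. We also have $V\le Ce^m$ and, by the arithmetic–geometric mean inequality,

$$S\ge\operatorname{tr}_{\omega_t}\omega\ge ne^{-u/n}\ge e^{-m/n}.$$

Integrating (3) against $\omega_t^n$ therefore gives

$$V\ge\int_M\kappa S\,\omega_t^n\ge C^{-1}e^{(1-1/n)m}\ge C^{-1}V^{1-1/n}.$$

Hence $V\ge C^{-1}$.

By Proposition 2, there is a constant $C_0$ such that $S\le C_0$ for all $t\in(0,1]$. Choose such a $t$ with $t<1/C_0$. By (1) and (2),

$$\operatorname{Ric}(\omega_t)=-\omega_t+t\omega\le\Big(t-\frac1{C_0}\Big)\omega<0 .$$

So $\omega_t$ induces a metric of positive curvature on $K_M$, and $K_M$ is ample. ∎
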